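# A short proof that posted prices are optimal for the sale of a durable good

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who can commit for only one period at a time offers mechanisms to a buyer with one of two values. Doval and Skreta showed that the equilibrium payoffs of this infinite-horizon game are those of a falling sequence of posted prices. I give a short, direct proof. One inequality bounds the seller's revenue in terms of the beliefs he holds while the low-value buyer waits. An induction based on it determines all equilibrium payoffs, and the same inequality verifies the posted-prices equilibrium. The proof uses no revelation principle, no optimization over distributions of posteriors, and no fixed-point theorem.

## 1. Introduction

This paper gives a new proof of Theorem 1 of Doval and Skreta (2024), henceforth DS. A seller owns a durable good and offers a mechanism in every period until it is sold. The mechanism determines both the allocation and how much he learns from the buyer's report. DS show that this freedom is worthless to him: in every Perfect Bayesian equilibrium he earns what he would earn by posting prices. They also find the buyer's equilibrium payoffs and construct an equilibrium. I prove all of these statements.

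The proof has two steps. The first is an accounting inequality (Lemma 3). Revenue falls short of the efficient surplus because of rents and delay. The seller can reduce the high type's rent only by making the low type wait. By Bayes' rule, whenever the low type waits and the odds of a high value are $y$, there are $y$ high types waiting for each low type. Lower bounds on the seller's beliefs along the low type's path therefore give an upper bound on his revenue, whatever mechanisms he uses.

The second step is an induction that supplies those lower bounds (Proposition 1). Suppose that, for each $k\le n$, a seller whose belief is below the $k$th threshold serves the low type in fewer than $k$ periods. Then a long remaining wait requires a high belief, and the inequality applies. It yields the next deadline and caps the high type's rent. The cap, in turn, tells the seller which price he can safely post.

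The gain in simplicity is on two fronts. To characterize payoffs, DS invoke the revelation principle of Doval and Skreta (2022) and prove separately that the low type earns nothing. They then study a program over distributions of posteriors and equilibrium continuation payoffs. They show that its solutions never raise beliefs without trade, reduce them to two-point splits, and exclude slowly falling beliefs by a limiting argument within each interval between thresholds. None of these steps is needed here. Beliefs that rise or fall slowly only make delay more costly, and the buyer's payoffs are read off a supporting line at the end.

To construct an equilibrium, DS sort mechanisms into four classes, apply the existence theorem of Simon and Zame (1990) twice, convert deviations into truthful mechanisms, and appeal to Athey and Bagwell (2008). Here one intermediate-value argument gives the buyer's response to any mechanism, and Lemma 3 disposes of the seller's deviations. These comparisons are with the arXiv text of DS; I have not examined the proof in the journal version.

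**Related Literature:** The paper draws on two strands of work. The first is bargaining with one-sided private information. The prices and thresholds come from Fudenberg, Levine, and Tirole (1985) and Hart and Tirole (1988). Working upward from low beliefs by undercutting prices is the method of Fudenberg, Levine, and Tirole and of Gul, Sonnenschein, and Wilson (1986), and DS use it too. Lemma 4 is a classical bound from that literature. I prove it by the averaging argument that Whitmeyer (2026) uses for several goods.

The second strand is mechanism design with limited commitment, including Bester and Strausz (2001) and Skreta (2006), who proves that prices are optimal with a finite horizon and observable reports. Brzustowski, Georgiadis-Harris, and Szentes (2023) show that the Coase conjecture fails when the seller can offer revocable dynamic contracts. Bounding rents by imitation goes back to Myerson (1981) and underlies the virtual surplus of DS. The form of off-path play is also taken from DS: the low type is myopic, the high type mixes between two actions, and the seller mixes at thresholds. Following a likelihood ratio along one type's play is familiar from the study of reputation (Fudenberg and Levine, 1989). What this paper adds is Lemma 3 and the induction built on it.

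**Organization:** Section 2 sets out the game and Section 3 states the theorem. Section 4 derives the inequality, Section 5 proves the theorem, and Section 6 concludes. Appendix A supplies the buyer's off-path responses, which completes the proof. Appendices B and C treat equilibrium outcomes and larger message sets.

## 2. Model

**Primitives:** A seller (he) has one unit of a good, worth nothing to him. A buyer (she) privately knows her value $v\in\{v_L,v_H\}$, where $0<v_L<v_H$. Write $\Delta=v_H-v_L$, and let $\mu_0\in[0,1)$ be the prior probability of $v_H$. An allocation $(q,x)\in\{0,1\}\times\mathbb R$ gives the buyer $vq-x$ and the seller $x$. The game ends when $q=1$. Both players discount by $\delta\in(0,1)$. Expected discounted transfers are taken to be well defined and finite.

**Mechanisms:** A mechanism assigns to each report in $\{v_L,v_H\}$ a distribution over an output message in $[0,1]$ and an allocation. Reports need not be truthful, and outputs need not equal the seller's beliefs. *Posting the price $p$* means offering a mechanism that yields $(1,p)$ after either report.

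**Timing:** Each period opens with a public random draw. The seller then offers a mechanism. The buyer takes one of three *actions*: she rejects, which yields $(0,0)$, or she privately sends one of the two reports. Both players observe the *result* $o$, which is either the rejection or the realized output and allocation. This is the game $G^\infty(\mu_0)$ for which DS state their theorem.

**Strategies and beliefs:** A public history $h$ lists past draws, offers, and results. The seller conditions on public information. The buyer may also condition on her value and her past reports. At each $h$ the seller has a belief about both, and $\mu(h)$ is the probability he gives to $v_H$. Payoffs at $h$ are evaluated before the current draw. Every deviation considered below is available after each draw, so I leave the draw implicit.

**Solution concept:** An assessment is a Perfect Bayesian equilibrium (PBE) if two conditions hold.

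1. Whenever a player moves, no other continuation strategy gives that player more.
2. After every public history and every offer, on or off the path, the next belief is a version of the conditional distribution given the result.

Beliefs are otherwise unrestricted. Let $\mathcal E^*(\mu_0)$ be the set of PBE payoffs $(u_L,u_H,u_S)$ of the low type, the high type, and the seller.

## 3. Main result

It is convenient to express a belief $\mu$ by its *odds* $z=\mu/(1-\mu)\in[0,\infty]$. For finite $z$, think of a unit mass of low types and a mass $z$ of high types. The efficient surplus is then
$$w(z)=v_L+zv_H .$$
The *loss* of a seller with payoff $u_S$ is $w(z)-(1+z)u_S$.

Suppose that a mass $z-y$ of high types buys today at price $p$, that nobody else buys or pays, and that the loss from tomorrow on is $\lambda$. Then today's loss is
$$(z-y)(v_H-p)+(1-\delta)w(y)+\delta\lambda . \tag{1}$$

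**Prices and thresholds:** Let $p_n=v_H-\delta^n\Delta$. Starting from $z_0=0$ and $\Lambda_0(z)=\Delta z$, define functions $\Lambda_n$ and numbers $z_n$ by
$$\Lambda_{n+1}(z)=(1-\delta)w(z_n)+\delta\Lambda_n(z),\qquad \Lambda_n(z_{n+1})=w(z_n). \tag{2}$$
Each $\Lambda_n$ is affine with slope $\delta^n\Delta$, so the second equation determines $z_{n+1}$.

By (1) and induction, $\Lambda_n(z)$ is the loss from charging $p_n,p_{n-1},\dots,p_0$ while the odds fall from $z$ through $z_{n-1},\dots,z_0$. The second equation in (2) says that $\Lambda_n$ and $\Lambda_{n+1}$ agree at $z_{n+1}$. This is the indifference condition by which DS define their thresholds, which are therefore $\bar\mu_n=z_n/(1+z_n)$.

**Lemma 1.** *The sequence $z_n$ increases strictly to infinity. For $0\le z<\infty$, the set of $n$ that minimize $\Lambda_n(z)$ is $N(z)=\{n: z_n\le z\le z_{n+1}\}$.*

*Proof.* We have $z_1=v_L/\Delta>0$. For $n\ge1$, subtract $\Lambda_n(z_n)=\Lambda_{n-1}(z_n)=w(z_{n-1})$ from $\Lambda_n(z_{n+1})=w(z_n)$ to get
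$$\delta^n\Delta\,(z_{n+1}-z_n)=v_H\,(z_n-z_{n-1}).$$
The gaps are thus positive and increasing. The second claim follows from $\Lambda_{n+1}(z)-\Lambda_n(z)=(1-\delta)\delta^n\Delta\,(z_{n+1}-z)$. ∎

Let $\Lambda=\min_n\Lambda_n$, and let $R(z)$ be the convex hull of $\{\delta^n\Delta:n\in N(z)\}$. The function $\Lambda$ is concave and piecewise affine. For $z>0$, $R(z)$ is the interval between its right and left slopes at $z$, while $R(0)=\{\Delta\}$. Set $\delta^\infty=0$, $N(\infty)=\{\infty\}$, and $R(\infty)=\{0\}$.

**An assessment in posted prices:** Play is governed by a *state* $(z,r)$. It consists of the seller's odds $z$ and a rent $r\in R(z)$ promised to the high type. In state $(z,r)$ the seller draws $n\in N(z)$ so that $\delta^n\Delta$ has mean $r$. He then offers $\mathbf D_n(z)$, the direct form of the price $p_n$:

- $\mathbf D_0(z)$ sells at $v_L$ after either report and outputs the current belief.
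- For $1\le n<\infty$, the report $v_H$ leads with probability $1-z_{n-1}/z$ to a sale at $p_n$ and output $1$. In all other cases the allocation is $(0,0)$ and the output is $\bar\mu_{n-1}$.
- $\mathbf D_\infty(\infty)$ sells at $v_H$ after the report $v_H$, yields $(0,0)$ after the report $v_L$, and outputs $1$.

The buyer's strategy must cover all offers. A *response* to a mechanism at odds $z$ consists of a mixed action for each type and a next state $(y(o),r(o))$ for each result $o$, such that:

- **(R1)** the odds $y(o)$ follow from $z$ and the buyer's actions by Bayes' rule, almost surely;
- **(R2)** the low type maximizes the expectation of $v_Lq-x$;
- **(R3)** the high type maximizes the expectation of $v_Hq-x+\delta(1-q)r(o)$.

**Lemma 2.** *Every mechanism has a response at every $z\in[0,\infty]$. The response can be chosen measurably in $z$ and the mechanism.*

The proof is in Appendix A. For $\mathbf D_n(z)$ with $n\in N(z)$, I fix the following *truthful response*. Both types participate and report truthfully. If $1\le n<\infty$, the allocation $(0,0)$ with output $\bar\mu_{n-1}$ leads to the state $(z_{n-1},\delta^{n-1}\Delta)$. Every other result leads to $(\infty,0)$.

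Condition (R1) holds by the choice of the probability of sale. The low type gets $0$ and cannot get more, which is (R2). The high type gets $\delta^n\Delta$ from either report and $0$ from rejecting, which is (R3).

A *posted-prices assessment* consists of the seller's strategy above, these truthful responses, and any measurable choice of responses to the other offers. It starts from the prior odds $z$ and any $r\in R(z)$. A type who is to reject is assigned a best report in case she participates. Beliefs about past reports, which affect nothing, are filled in by Bayes' rule where it applies. The assessment singled out by DS starts from $r=\min R(z)$.

**Theorem 1 (Doval and Skreta).** *Let $\mu_0\in[0,1)$ have odds $z$. Every posted-prices assessment is a PBE, and*
$$\mathcal E^*(\mu_0)=\{0\}\times R(z)\times\{u_S^*(\mu_0)\},\qquad u_S^*(\mu_0)=\frac{w(z)-\Lambda(z)}{1+z}.$$
*Thus, for $\mu_0\in[\bar\mu_n,\bar\mu_{n+1})$, the high type earns $\delta^n\Delta$, unless $n\ge1$ and $\mu_0=\bar\mu_n$. In that case her equilibrium payoffs fill the interval $[\delta^n\Delta,\delta^{n-1}\Delta]$.*

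**Corollary 1.** *For every PBE there is a PBE in which the seller only posts prices, with the same payoffs and the same joint distribution of the buyer's value and the date of sale.*

This is the sense in which prices implement all equilibrium outcomes. Transfers can be matched only in expectation, since both players are indifferent to mean-zero noise in them.

## 4. Auxiliary inequality: a lower bound on the seller's loss

Fix a public history $h$ with finite odds $z$, and call the current period $0$. In this section I assume only that, from $h$ on, the buyer behaves optimally and beliefs obey Bayes' rule. The seller need not be optimizing.

Let $P_L$ and $P_H$ be the laws of play from $h$ given each value, with expectations $E_L$ and $E_H$. Past reports are drawn from the seller's belief given that value, or arbitrarily if the value has probability zero. Let $T\in\{0,1,\dots,\infty\}$ be the date of sale. On the event $\{T\ge t\}$, let $\mu_t$ and $y_t$ be the belief and the odds at the start of period $t$. The inequality rests on three facts.

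*Imitation.* Past reports affect neither payoffs nor the seller's behavior, so the buyer can copy the continuation strategy of either type with any past reports. She can also reject forever. Her payoff at $h$ therefore depends only on her value, and
$$u_L\ge0,\qquad u_L+\Delta E_L[\delta^T]\le u_H\le u_L+\Delta . \tag{3}$$

*Bayes' rule.* Let $\mu=\mu(h)$ and $P=\mu P_H+(1-\mu)P_L$. On period-$t$ public histories with $T\ge t$, we have $\mu\,dP_H=\mu_t\,dP$ and $(1-\mu)\,dP_L=(1-\mu_t)\,dP$. Hence $y_t$ is finite $P_L$-almost surely, and $z\,dP_H=y_t\,dP_L$ where it is finite. Dropping the histories with $y_t=\infty$ gives
$$zP_H(T\ge t)\ge E_L\big[y_t\mathbf 1_{\{T\ge t\}}\big]. \tag{4}$$

*Accounting.* Define an affine function of $\zeta\ge0$, with slope $u_H$, by
$$\ell(\zeta)=u_L+v_LE_L[1-\delta^T]+zv_HE_H[1-\delta^T]+\zeta u_H . \tag{5}$$
The expected discounted payment of type $v$ is $vE_v[\delta^T]-u_v$. It follows that $\ell(z)$ is the seller's loss at $h$. Evaluating $\ell$ at other points will let us bound its slope.

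Write $a\wedge b=\min\{a,b\}$.

**Lemma 3.** *Fix an integer $n\ge0$, and suppose that $P_L$-almost surely*
$$y_t\ge z_{(T-t)\wedge n}\quad\text{for all integers }1\le t\le T. \tag{6}$$
*Then, for $0\le\zeta\le z_{n+1}$,*
$$\ell(\zeta)\ \ge\ u_L+E_L\big[\Lambda_{T\wedge n}(\zeta)\big]\ \ge\ u_L+\Lambda(\zeta).$$
*The first inequality is strict if $\zeta<z_{n+1}$ and $P_L(T>n)>0$.*

*Proof.* Substitute $1-\delta^T=(1-\delta)\sum_{t\ge1}\delta^{t-1}\mathbf 1_{\{T\ge t\}}$ into (5). By (3) and (4),
$$\ell(\zeta)\ge u_L+E_L\Big[(1-\delta)\sum_{t=1}^T\delta^{t-1}w(y_t)+\delta^T\Delta\zeta\Big].$$
By (6), the expression in brackets is at least $K_T$, where
$$K_m=(1-\delta)\sum_{t=1}^m\delta^{t-1}w\big(z_{(m-t)\wedge n}\big)+\delta^m\Delta\zeta .$$
These numbers satisfy $K_0=\Lambda_0(\zeta)$, $K_{m+1}=(1-\delta)w(z_{m\wedge n})+\delta K_m$, and $K_\infty=w(z_n)$. Comparing with (2), we get $K_m=\Lambda_m(\zeta)$ for $m\le n$, and
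$$K_m=\delta^{m-n}\Lambda_n(\zeta)+(1-\delta^{m-n})\Lambda_n(z_{n+1})\qquad\text{for } n<m\le\infty .$$
Since $\Lambda_n$ is strictly increasing, the last expression is at least $\Lambda_n(\zeta)$, and it is larger when $\zeta<z_{n+1}$. ∎

## 5. Proof of Theorem 1

### 5.1 Characterization of the equilibrium payoffs

Fix a PBE. The induction starts from the usual floor on revenue.

**Lemma 4.** *At every public history $h$, $u_S(h)\ge v_L$.*

*Proof.* Let $s=\inf_h u_S(h)$. The seller can post $v_H$ forever and the buyer can reject forever, so $0\le s\le v_H$.

Suppose that a price $p$ posted at $h$ is rejected with positive probability, leading to $h'$. Each value $v$ with positive probability at $h'$ then satisfies $v-p\le\delta u_v(h')$. Let $\bar v\ge v_L$ be the mean value under the belief at $h'$. Total surplus at $h'$ is at most $\bar v$, so averaging over $v$ gives $\bar v-p\le\delta(\bar v-s)$. Hence $p\ge(1-\delta)v_L+\delta s$.

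Every lower price is therefore accepted with probability one. It follows that $s\ge(1-\delta)v_L+\delta s$, that is, $s\ge v_L$. ∎

The next proposition pairs a revenue guarantee for the seller with a deadline for serving the low type.

**Proposition 1.** *For every $n\ge0$, the following hold at every public history with finite odds $z$:*

- $(\mathrm A_n)$ $\ \ell(z)\le\Lambda_n(z)$;
- $(\mathrm B_n)$ *if $z<z_n$, then $P_L(T<n)=1$.*

*Proof.* Statement $(\mathrm A_0)$ is Lemma 4, and $(\mathrm B_0)$ is vacuous. Assume $(\mathrm A_k)$ and $(\mathrm B_k)$ for all $k\le n$, and fix a history with finite odds $z$.

*Step 1: Lemma 3 applies.* By Bayes' rule, conditioning $P_L$ on the period-$t$ public history gives, almost surely, the low type's law of play from that history. Applying $(\mathrm B_k)$ there yields
$$P_L(T\ge t+k,\ y_t<z_k)=0\qquad\text{for all }t\ge1\text{ and }k\le n .$$
This is (6).

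*Step 2: the next deadline.* Let $z<z_{n+1}$. By Lemma 1, $\Lambda(z)=\Lambda_k(z)$ for some $k\le n$, so $(\mathrm A_k)$ gives $\ell(z)\le\Lambda(z)$. The inequality of Lemma 3 therefore cannot be strict at $\zeta=z$. Hence $P_L(T>n)=0$, which is $(\mathrm B_{n+1})$.

*Step 3: a cap on the rent.* Lemma 3 at $\zeta=z_n$ gives $\ell(z_n)\ge\Lambda(z_n)=\Lambda_n(z_n)$. Subtracting this from $(\mathrm A_n)$ gives $(z-z_n)u_H\le(z-z_n)\delta^n\Delta$. Since the history was arbitrary,
$$u_H\le\delta^n\Delta\quad\text{at every history with odds in }(z_n,\infty). \tag{7}$$

*Step 4: the next guarantee.* Let the seller post $p=p_{n+1}-\varepsilon>v_L$, with $\varepsilon>0$, and then return to his strategy. The low type rejects. By Bayes' rule, the odds after rejection are some $y\le z$, and a mass $z-y$ of high types buys.

Suppose $y>z_n$. Then the high type rejects with positive probability. But by (7) rejecting gives her at most $\delta^{n+1}\Delta<v_H-p$, a contradiction. Hence $y\le z_n$.

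By (1), and by $(\mathrm A_n)$ after the rejection, the loss from this deviation is at most
$$(z-y)(\delta^{n+1}\Delta+\varepsilon)+(1-\delta)w(z_n)+\delta\Lambda_n(y)=\Lambda_{n+1}(z)+(z-y)\varepsilon .$$
The seller's optimality gives $\ell(z)\le\Lambda_{n+1}(z)+z\varepsilon$. Letting $\varepsilon\to0$ proves $(\mathrm A_{n+1})$. ∎

Now consider the initial history. Condition (6) holds for every $n$, and $z_n\to\infty$. Lemma 3 and Proposition 1 therefore give
$$\ell(\zeta)\ge u_L+\Lambda(\zeta)\ \text{ for all }\zeta\ge0,\qquad \ell(z)\le\Lambda(z).$$
Taking $\zeta=z$ shows that $u_L=0$ and $\ell(z)=\Lambda(z)$. The latter says that $u_S=u_S^*(\mu_0)$.

The line $\ell$ thus lies above $\Lambda$ and touches it at $z$. If $z>0$, its slope $u_H$ belongs to $R(z)$. If $z=0$, its slope is at least $\Delta$, and (3) gives $u_H=\Delta$. Every PBE payoff therefore lies in the set stated in Theorem 1.

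### 5.2 A posted-prices assessment is an equilibrium

Fix a posted-prices assessment; one exists by Lemma 2. Bayes' rule holds by (R1). From any state $(z,r)$, the prescribed play gives the low type $0$ and the high type $r$. If $z<\infty$, the seller's loss is $\Lambda_n(z)=\Lambda(z)$, whichever $n\in N(z)$ he draws. If $z=\infty$, he earns $v_H$.

**The buyer.** Given these continuation payoffs, (R2) and (R3) say that no one-period deviation pays after any offer. All transfers in the seller's later offers lie in $[0,v_H]$. With discounting, no longer deviation pays either.

**The seller.** At $z=\infty$ he already takes the whole surplus, and the buyer's payoff cannot be negative. Let $z<\infty$, and suppose he offers an arbitrary mechanism and then returns to his strategy. The buyer still behaves optimally and beliefs still obey Bayes' rule, so Section 4 applies.

Consider the low type's path. If she is not served at once, she next faces $\mathbf D_k(y_1)$ for some finite $k\in N(y_1)$. Then $T=k+1$, $y_1\ge z_k$, and $y_t=z_{T-t}$ for $2\le t\le T$. So (6) holds for every $n$. Choosing $n$ with $z_{n+1}\ge z$, Lemma 3 shows that the loss from the deviation is at least $\Lambda(z)$. No one-period deviation pays.

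Finally, iterate this one-period inequality along an arbitrary strategy of the seller. His prescribed continuation payoffs are nonnegative, so his expected discounted revenue over any finite horizon is at most his prescribed payoff. The same holds in the limit.

The assessment is therefore a PBE, with payoffs $(0,r,u_S^*(\mu_0))$. Since the initial rent $r\in R(z)$ is arbitrary, Theorem 1 follows. ∎

## 6. Conclusions

To bound the seller's revenue, it is enough to know when the low type is served and what the seller believes in the meantime. Other features of his mechanisms never enter. Section 5.1 accordingly applies to any class of one-period mechanisms with public results that includes posted prices.

Two assumptions carry the argument. Binary values make the belief a single likelihood ratio, which converts the high type's delay into a cost along the low type's path. The gap $v_L>0$ gives $z_1>0$, without which the thresholds would not advance.

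## References

Athey, S., and K. Bagwell (2008): "Collusion with persistent cost shocks," *Econometrica*, 76, 493–540.

Bester, H., and R. Strausz (2001): "Contracting with imperfect commitment and the revelation principle: The single agent case," *Econometrica*, 69, 1077–1098.

Brzustowski, T., A. Georgiadis-Harris, and B. Szentes (2023): "Smart contracts and the Coase conjecture," *American Economic Review*, 113, 1334–1359.

Dellacherie, C., and P.-A. Meyer (1982): *Probabilities and Potential B*, North-Holland.

Doval, L., and V. Skreta (2022): "Mechanism design with limited commitment," *Econometrica*, 90, 1463–1500.

Doval, L., and V. Skreta (2024): "Optimal mechanism for the sale of a durable good," *Theoretical Economics*, 19, 865–915; arXiv:1904.07456.

Fudenberg, D., and D. Levine (1989): "Reputation and equilibrium selection in games with a patient player," *Econometrica*, 57, 759–778.

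Fudenberg, D., D. Levine, and J. Tirole (1985): "Infinite-horizon models of bargaining with one-sided incomplete information," in *Game-Theoretic Models of Bargaining*, ed. A. Roth, Cambridge University Press.

Glicksberg, I. (1952): "A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points," *Proceedings of the American Mathematical Society*, 3, 170–174.

Gul, F., H. Sonnenschein, and R. Wilson (1986): "Foundations of dynamic monopoly and the Coase conjecture," *Journal of Economic Theory*, 39, 155–190.

Hart, O., and J. Tirole (1988): "Contract renegotiation and Coasian dynamics," *Review of Economic Studies*, 55, 509–540.

Kechris, A. (1995): *Classical Descriptive Set Theory*, Springer.

Myerson, R. (1981): "Optimal auction design," *Mathematics of Operations Research*, 6, 58–73.

Simon, L., and W. Zame (1990): "Discontinuous games and endogenous sharing rules," *Econometrica*, 58, 861–872.

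Skreta, V. (2006): "Sequentially optimal mechanisms," *Review of Economic Studies*, 73, 1085–1111.

Whitmeyer, M. (2026): "More goods means more commitment," arXiv:2610.18581.

## Appendix A. Completing the buyer's strategy

*Proof of Lemma 2.* For an action $a$, let $\varphi_a$ be the law of the result, and let $g_L(a)$ and $g_H(a)$ be the two types' expected current payoffs. If $z=\infty$, let each type maximize her current payoff and keep the state at $(\infty,0)$. Assume now that $z<\infty$.

*Two actions suffice.* The low type takes an action $a$ that maximizes $g_L$, so (R2) holds. If $a$ is a report, let $b$ be the other report. If $a$ is rejection, let $b$ be a report that maximizes $g_H$ among reports.

By the Lebesgue decomposition, there is a $\varphi_a$-null set $B$ off which $\varphi_b$ has a finite density $f$ with respect to $\varphi_a$. Rejection is observed, so $B$ can be enlarged to contain all results of the third action.

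Let the high type play $b$ with probability $\sigma$ and $a$ otherwise. Then (R1) holds for the odds
$$y_\sigma(o)=z\big(1-\sigma+\sigma f(o)\big)\ \text{ off }B,\qquad y_\sigma(o)=\infty\ \text{ on }B .$$
The rent on $B$ is zero, so the third action brings the high type only its current payoff. If that action is rejection, the payoff is $0\le g_L(a)\le g_H(a)$. If it is a report, the payoff is at most $g_H(b)$. Rents are nonnegative, so she loses nothing by ignoring it.

*Choosing $\sigma$ and the rents.* Given rents $r(o)\in R(y_\sigma(o))$, the high type's gain from $b$ over $a$ is
$$G(r)=g_H(b)-g_H(a)+\delta\int(1-q)(f-1)\,r\,d\varphi_a .$$
Condition (R3) requires $G(r)\ge0$ if $\sigma>0$, and $G(r)\le0$ if $\sigma<1$.

Let $r_\sigma^+(o)$ be the upper endpoint of $R(y_\sigma(o))$ where $f(o)\ge1$, and the lower endpoint elsewhere. Let $r_\sigma^-(o)$ be the opposite endpoint, and put $G^\pm(\sigma)=G(r_\sigma^\pm)$. Convex combinations of $r_\sigma^-$ and $r_\sigma^+$ produce every gain in $[G^-(\sigma),G^+(\sigma)]$.

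The correspondence $R$ has a closed graph, and the integrands are bounded in absolute value by the integrable function $\Delta(1+f)$. By Fatou's lemma, $G^+$ is upper semicontinuous and $G^-$ is lower semicontinuous. We may therefore define
$$\sigma^*=\max\big(\{0\}\cup\{\sigma\in[0,1]:G^+(\sigma)\ge0\}\big).$$
If $\sigma^*>0$, then $G^+(\sigma^*)\ge0$. If $\sigma^*<1$, then $G^-\le G^+<0$ to the right of $\sigma^*$, so $G^-(\sigma^*)\le0$. Choose the convex combination of $r^-_{\sigma^*}$ and $r^+_{\sigma^*}$ whose gain is closest to zero. It satisfies (R3).

*Measurability.* Break ties among actions in a fixed order, and use $r^+_{\sigma^*}$ if the two gains coincide. For finite measures on a Polish space that depend measurably on a parameter, Radon–Nikodym densities have versions jointly measurable in the parameter and the point (Dellacherie and Meyer, 1982, V.58). Applied to the density of $\varphi_a$ with respect to $\varphi_a+\varphi_b$, this makes $f$ and $B$ jointly measurable in the mechanism and the result.

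Rents fall as odds rise, so $G^+$ is nonincreasing in $\sigma$. Hence $\sigma^*$ is a supremum over rational $\sigma$ and is measurable. The remaining steps are explicit formulas. ∎

## Appendix B. An implementation in posted prices

*Proof of Corollary 1.* First, the payoffs of a PBE determine the joint law of $(v,T)$. Let $z$ be the prior odds. If $z=0$, then $T=0$ by $(\mathrm B_1)$.

If $z>0$, choose $n$ with $z<z_{n+1}$, so that $P_L(T\le n)=1$. Since $\ell(z)=\Lambda(z)$, every inequality used in Lemma 3 is an equality at $\zeta=z$. Thus
$$P_L\big(T\in N(z)\big)=1,\qquad u_H=\Delta E_L[\delta^T],\qquad zP_H(T\ge t)=E_L\big[z_{T-t}\mathbf 1_{\{T\ge t\}}\big]\quad(t\ge1).$$
The set $N(z)$ has at most two elements, so the first two equations determine the law of $T$ under $P_L$. The third then determines it under $P_H$.

Second, every equilibrium payoff vector is attained by a PBE in which the seller only posts prices. In the assessment of Section 3, replace $\mathbf D_n(z)$ by the price $p_n$, with the following responses.

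- For $1\le n<\infty$, the low type rejects and the high type rejects with probability $z_{n-1}/z$. Rejection leads to $(z_{n-1},\delta^{n-1}\Delta)$.
- Both types accept $p_0=v_L$, and only the high type accepts $p_\infty=v_H$. Rejection of either price leads to $(\infty,0)$.

These satisfy (R1)–(R3) and generate the same allocations and odds as before. Section 5.2 applies without change. ∎

## Appendix C. Larger message sets

This appendix is not used in the proof of Theorem 1. DS pass from $G^\infty(\mu_0)$ to games with other message sets through their revelation principle. That step can also be avoided.

Let the seller choose among countably many pairs of input and output sets. Each input set has at least two elements and is finite, as in the formal definition of PBE in DS. Each output set is a Polish space containing $[0,1]$. The public draw may be present or absent. Treat any extra reports in $\mathbf D_n(z)$ as $v_L$. Then Theorem 1 and Corollary 1 hold with the same proofs, once Lemma 2 is extended to finitely many actions.

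The extension uses two standard theorems.

- A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point (Glicksberg, 1952).
- If $X$ is standard Borel and $X'$ is Polish, a Borel subset of $X\times X'$ whose sections over $X$ are nonempty and compact has a Borel selection (Kechris, 1995, Theorem 18.18).

The case $z=\infty$ is as before, so let $z<\infty$. The low type takes an action $a$ that maximizes $g_L$. Choose a $\varphi_a$-null set $B$ off which every $\varphi_b$ has a finite density $f_b$ with respect to $\varphi_a$, measurably as in Appendix A. For a mixed action $\sigma$ of the high type, set $y_\sigma=z\sum_b\sigma_bf_b$ off $B$ and $y_\sigma=\infty$ on $B$.

Let $Y$ be the set of laws $\nu$ of pairs $(o,\rho)$ such that $o$ has law $\varphi_a$ and $\rho\in[0,\Delta]$. This set is convex and weakly compact. Define
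$$U_b(\nu)=g_H(b)+\delta\int(1-q)f_b\,\rho\,d\nu,\qquad e(\sigma,\nu)=\int\operatorname{dist}\big((y_\sigma,\rho),\operatorname{graph}R\big)\,d\nu .$$
Both functions are continuous. Indeed, the law of $o$ is fixed, so approximating each $f_b$ in $L^1(\varphi_a)$ by bounded continuous functions approximates them uniformly by continuous ones.

Map $(\sigma,\nu)$ to the set of pairs $(\sigma',\nu')$ such that $\sigma'$ maximizes $\sum_b\sigma'_bU_b(\nu)$, $\nu'\in Y$, and $e(\sigma,\nu')=0$. This correspondence has a closed graph and nonempty convex values. Its fixed points thus form a nonempty compact set. They are defined by conditions that are Borel in $z$, the mechanism, $\sigma$, and $\nu$, so one can be selected measurably.

At the selected point, $E_\nu[\rho\mid o]$ lies in the interval $R(y_\sigma(o))$ for $\varphi_a$-almost every $o$. Take a jointly measurable version of this conditional expectation, and let $r(o)$ be the point of $R(y_\sigma(o))$ nearest to it. Each action $b$ then gives the high type $U_b(\nu)$, so (R1)–(R3) hold. ∎
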